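\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title[Skew derivations and pointed Hopf algebras]
{Skew derivations and two classifications of pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhang and Zhuang used primitive cohomology to classify the
non-PI pointed Hopf domains of Gelfand-Kirillov dimension less than
three, and the pointed Hopf algebras of rank one. We give short proofs
of both classifications. The cohomology, the lower bound theorems for
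growth and the earlier partial classifications are all replaced by the
Leibniz rule for the skew derivations of the diagram. We also restore
a cocommutative family that was left out of the first list.
\end{abstract}

\subjclass[2020]{Primary 16T05; Secondary 16P90, 16S36}
\keywords{Pointed Hopf algebra, Gelfand-Kirillov dimension,
skew derivation, rank one}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The classification of Hopf domains of Gelfand-Kirillov dimension
(GK-dimension) two was begun by Goodearl and Zhang \cite{GZ1} and
continued in \cite{WZZ2, WZZ3, GZ2}; see \cite{BZ} for a survey. Our
purpose is to simplify the proof of the main theorem of Wang, Zhang and
Zhuang \cite{WZZ3}. The base field $k$ is algebraically closed of
characteristic zero. \emph{Affine} means finitely generated as an
algebra, and \emph{PI} means satisfying a polynomial identity.

\begin{theorem}[{\cite[Theorem 0.1]{WZZ3}}]
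\label{thm0.1}
An affine pointed Hopf domain $H$ that is not PI and has $\GKdim H<3$
is isomorphic, as a Hopf algebra, to
\begin{enumerate}
\item[(1)] $U(\fg)$, where $\fg$ is the non-abelian Lie algebra of
dimension two, or
\item[(2)] $A(n,q)$ of Example \ref{ex3.1}, where $n\geq 0$ and $q$ is
not a root of unity, or
\item[(3)] $C(n)$ of Example \ref{ex3.2}, where $n\geq 2$.
\end{enumerate}
\end{theorem}

In \cite{WZZ3}, part (2) reads $n>0$. That is enough for an isomorphism
of algebras, but $n=0$ is needed for an isomorphism of Hopf algebras
[Remark \ref{rem4.3}]. Our proof also gives the non-affine version
[Theorem \ref{thm4.2}].

If $C_0\subseteq C_1\subseteq\cdots$ is the coradical filtration of a
pointed Hopf algebra, its \emph{rank} is $\dim(k\otimes_{C_0}C_1)-1$.
The same method proves the second classification in \cite{WZZ3}, which
removes from the results of Krop-Radford \cite{KR} and Wang-You-Chen
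\cite{WYC} the assumption that $C_1$ generates the algebra.

\begin{theorem}[{\cite[Theorem 0.2]{WZZ3}}]
\label{thm0.2}
A pointed Hopf algebra of rank one is isomorphic to
\begin{enumerate}
\item[(1)] $A_G(e,\chi)$ of Example \ref{ex3.1}, with $\chi(e)$ equal
to $1$ or not a root of unity, or
\item[(2)] $C_G(e,\chi,\tau)$ of Example \ref{ex3.2}, or
\item[(3)] $E_G(e,\chi,\ell,\lambda)$ of Example \ref{ex5.1}, with
$\lambda\in\{0,1\}$, or
\item[(4)] a member of one of the families $F_G$, $L_G$, $N_G$, $O_G$,
$P_G$, $Q_G$ of Example \ref{ex5.2}.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm0.1} in \cite{WZZ3}, the only one known to
us, rests on a long computation of the second primitive cohomology of a
Hopf Ore extension \cite[Theorem 6.5]{WZZ3}. It also uses the lower
bounds for growth in \cite{WZZ1}, two partial classifications and a
finite generation result from \cite[Section 1]{WZZ2}, a theorem of Bell
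on division algebras \cite{Be}, and the commutativity of domains of
GK-dimension one.

We use none of these. Apart from textbook facts, our only input is
Gromov's theorem \cite{Gr}: \emph{a finitely generated group of
polynomial growth has a nilpotent subgroup of finite index}. It is
applied once, to the grouplike elements, where the original proof needs
it too.

The idea is as follows. The diagram $R=\bigoplus_n R_n$ of $H$ carries
skew derivations of degree $-1$, one for each basis vector of $R_1$,
and only the scalars are killed by all of them. Differentiating a
monomial gives a lower bound on growth, which forces $R_1$ to be small.
The absence of other constants then gives an upper bound on every
$R_n$. In rank one, for instance, there are injections
\[
\cdots\hookrightarrow R_2\hookrightarrow R_1\hookrightarrow R_0=k .
\]
This observation takes the place of the cohomology computation.

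These tools are not new. The diagram comes from Radford \cite{Ra} and
the lifting method of Andruskiewitsch-Schneider \cite{AS}, and its skew
derivations go back to Nichols \cite{Ni}. The upper bound is a form of
the embedding of a pointed coalgebra in a path coalgebra \cite{CM}.
Huang, Ye and Zhao \cite{HYZ} used path coalgebras to study the rank
one case with $G=\langle e\rangle$. Other borrowed arguments are
credited where they occur.

Sections \ref{sec1}--\ref{sec4} prove Theorem \ref{thm0.1}. Sections
\ref{sec5} and \ref{sec6} are needed only for Theorem \ref{thm0.2}.

\section{Definition of the skew derivations}
\label{sec1}

The material of this section is standard, and we include proofs for
completeness. From now on $H$ is a pointed Hopf algebra, $G$ is its
group of grouplike elements, and $\{C_n\}$ is its coradical filtration.
For $e\in G$ let
\[
P_e=\{y\in H\mid \Delta(y)=y\otimes 1+e\otimes y\},
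\]
so that $P_e\cap kG=k(e-1)$. We need the following facts from
\cite[Sections 5.2 and 5.4]{Mo}. The filtration is exhaustive, and
$B:=\gr H$ is a graded Hopf algebra with $B_0=kG$. Moreover
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
C_1=kG+\sum_{g,e\in G}gP_e,\qquad
C_{n+1}=\Delta^{-1}(C_n\otimes H+H\otimes C_0).
\end{equation}
A homogeneous basis of $B$ lifts to a basis of $H$, and
$\GKdim B\leq\GKdim H$ \cite[Lemma 6.5]{KL}. In particular, for
$a,b,c\in B$,
\begin{equation}
\label{E1.0.2}\tag{E1.0.2}
\{a^ib^jc^m\}_{i,j,m\geq 0}\ \text{linearly independent}
\quad\Longrightarrow\quad \GKdim H\geq 3 .
\end{equation}

Let $\pi:B\to kG$ be the projection. The coaction
$\rho=(\id\otimes\pi)\Delta$ makes $B$ a $G$-graded algebra in which
$g\in G$ has degree $g$. The identity component
\[
R=\{r\in B\mid\rho(r)=r\otimes 1\}
\]
is the \emph{diagram} of $H$. Thus $B=\bigoplus_{g\in G}gR$, and $R$ is
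an $\mathbb N$-graded subalgebra with $R_0=k$ that is stable under the
conjugations $\sigma_g(r)=g^{-1}rg$. Let $V_e\cong P_e/k(e-1)$ be the
image of $P_e$ in $B_1$. By \eqref{E1.0.1},
\[
V:=R_1=\bigoplus_{e\in G}V_e .
\]
The sum is direct because $(\pi\otimes\id)\Delta(v)=e\otimes v$ for
$v\in V_e$. Note that $\sigma_g(V_e)=V_{g^{-1}eg}$. Since
$C_1/C_0=\bigoplus_g gV$, the rank of $H$ is $\dim V$.

From $(\id\otimes\rho)\Delta=(\Delta\otimes\id)\rho$ we get
$\Delta(R)\subseteq B\otimes R$, so the following makes sense.

\begin{definition}
Let $f\in V_e^*$. Extend $f$ to $R$ by zero on $V_g$ for $g\neq e$ and
on $R_n$ for $n\neq1$. For $r\in R$ put
$\partial_f(r)=e^{-1}(\id\otimes f)\Delta(r)$.
\end{definition}

\begin{lemma}
\label{lem1.2}
Let $e\in G$ and $f\in V_e^*$.
\begin{enumerate}
\item[(1)] $\partial_f(R_n)\subseteq R_{n-1}$, and $\partial_f$ agrees
with $f$ on $V$.
\item[(2)] $\partial_f(rs)=\partial_f(r)s+\sigma_e(r)\partial_f(s)$ for
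$r,s\in R$.
\item[(3)] An element of $R$ that is killed by $\partial_f$ for all $e$
and $f$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\{v_i\}$ of $V$ with $v_i\in V_{e_i}$, and let
$\partial_i$ correspond to the $i$th coordinate function. Then
$\partial_f=\sum_i f(v_i)\partial_i$ and
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\Delta(r)\equiv r\otimes 1+\sum_i e_i\partial_i(r)\otimes v_i
\pmod{B\otimes R_{\geq 2}}.
\end{equation}

(1) Apply $\id\otimes\pi\otimes\id$ to the coassociative law for $r$
and compare the coefficients of $v_i$ in the last factor. This gives
$\rho(e_i\partial_i(r))=e_i\partial_i(r)\otimes e_i$, so
$\partial_i(r)\in R$. The rest is clear.

(2) Multiply the congruences \eqref{E1.2.1} for $r$ and $s$.

(3) It suffices to show that such an element $r\in R_n$ is zero when
$n\geq 1$. For $n=1$ use (1). For $n\geq 2$, \eqref{E1.2.1} shows that
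$\Delta(r)$ has no component in $B_{n-1}\otimes B_1$. So a lift
$c\in C_n$ of $r$ satisfies
$\Delta(c)\in C_{n-2}\otimes H+H\otimes C_0$. By \eqref{E1.0.1},
$c\in C_{n-1}$ and $r=0$.
\end{proof}

\section{Basic properties}
\label{sec2}

For $q\in k^\times$ write $[n]_q=1+q+\cdots+q^{n-1}$ and
$[n]_q!=[1]_q\cdots[n]_q$. Call $q$ \emph{admissible} if $[n]_q\neq 0$
for all $n\geq1$, that is, if $q$ is $1$ or not a root of unity.
Otherwise $q$ has finite order $\ell\geq2$, and the $q$-binomial
theorem gives
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
(a+b)^\ell=a^\ell+b^\ell\quad\text{whenever } ab=qba .
\end{equation}

\begin{lemma}
\label{lem2.1}
Consider either of the following situations.
\begin{enumerate}
\item[(a)] $\partial$ is a derivation of $R$, $c\in R$,
$\partial(c)=1$ and $q=1$.
\item[(b)] $\partial=\partial_f$ with $f\in V_e^*$, and $c$ lies in a
$\sigma_e$-stable subspace $W\subseteq V_e$ on which $f\sigma_e=qf$,
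and $f(c)=1$.
\end{enumerate}
Then $\partial^n(c^n)=[n]_q!$. If $q$ is admissible, the powers of $c$
are right linearly independent over the subalgebra $\ker\partial$.
\end{lemma}

\begin{proof}
The formula is clear in case (a). In case (b), for
$w_1,\dots,w_n\in W$,
\[
\partial(w_1\cdots w_n)=\sum_{i=1}^n f(w_i)\,
\sigma_e(w_1)\cdots\sigma_e(w_{i-1})\,w_{i+1}\cdots w_n .
\]
By induction, $\partial^n(w_1\cdots w_n)=[n]_q!\,f(w_1)\cdots f(w_n)$.
In both cases it follows that $\partial^n(c^i)=0$ for $i<n$. Hence
$\partial^n(\sum_{i\leq n}c^ia_i)=[n]_q!\,a_n$ for
$a_i\in\ker\partial$, which proves the independence.
\end{proof}

The next lemma replaces the use of \cite[Theorem 1.2]{Zh} and
\cite[Lemma 3.7 and Theorem 3.10]{WZZ1}, where results of this kind
were first proved.

\begin{lemma}
\label{lem2.2}
Suppose that $\GKdim H<\infty$.
\begin{enumerate}
\item[(1)] For each $e\in G$, the action of $\sigma_e$ on $V_e$ is
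locally finite.
\item[(2)] Suppose that, for each $e$, all eigenvalues of $\sigma_e$ on
$V_e$ are admissible. For every positive integer $m\leq\dim V$ there
are $v_1,\dots,v_m\in V$ such that the monomials
$v_m^{i_m}\cdots v_1^{i_1}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there is $v\in V_e$ whose conjugates
$v_j=\sigma_e^j(v)$, $j\geq0$, are linearly independent. Choose
$f\in V_e^*$ with $f(v_n)=1$ and $f(v_j)=0$ for $j<n$. Then
$\partial_f(v_na+b)=a$ for all $a,b$ in the subalgebra generated by
$v_0,\dots,v_{n-1}$. By induction on $n$, the $2^{n+1}$ elements
\[
v_n^{i_n}\cdots v_0^{i_0}
=e^{-n}v^{i_n}\,e\,v^{i_{n-1}}\cdots e\,v^{i_0},
\qquad i_j\in\{0,1\},
\]
are linearly independent. They are words of length at most $3n+1$ in
$e^{\pm1}$ and $v$, so $\GKdim B=\infty$, a contradiction.

(2) By (1), we can triangularize each $\sigma_e$ on finite dimensional
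subspaces that exhaust $V_e$. So there are linearly independent
$v_i\in V_{e_i}$, $1\leq i\leq m$, such that each space
\[
W_i=\operatorname{span}\{v_j\mid j\leq i,\ e_j=e_i\}
\]
is $\sigma_{e_i}$-stable. Choose $f_i\in V_{e_i}^*$ with
$f_i(v_j)=\delta_{ij}$. On $W_i$ we have $f_i\sigma_{e_i}=q_if_i$ for
an eigenvalue $q_i$ of $\sigma_{e_i}$. By Lemma \ref{lem2.1}(b), the
powers of $v_i$ are right linearly independent over a subalgebra that
contains $v_1,\dots,v_{i-1}$. Now use induction on $i$.
\end{proof}

\section{Examples, Part I}
\label{sec3}

We keep the names used in \cite{GZ1, WZZ3}. In the examples $G$ is a
group, whose elements are grouplike, $e\in G$ is central, and
$\chi:G\to k^\times$ is a character. Given a map $\tau:G\to k$ with
$\tau(gh)=\tau(g)+\chi(g)\tau(h)$, consider the Ore extension
$\bigoplus_{n\geq0}kG\,z^n$ with
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
g^{-1}zg=\chi(g)z+\tau(g)(e-1),\qquad
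\Delta(z)=z\otimes1+e\otimes z .
\end{equation}

\begin{example}
\label{ex3.1}
For $\tau=0$ this Hopf algebra is $A_G(e,\chi)$. If moreover
$G=\langle x\rangle$ is infinite cyclic, $e=x^n$ and $xz=qzx$, it is
called $A(n,q)$.
\end{example}

\begin{example}
\label{ex3.2}
For $\chi(e)=1$ it is $C_G(e,\chi,\tau)$, written $C_G(e,\tau)$ when
$\chi$ is trivial. The Hopf algebra $C(n)$ is the Ore extension of
$k[y^{\pm1}]$, with $y$ grouplike, given by
\[
xy-yx=y^n-y,\qquad \Delta(x)=x\otimes y^{n-1}+1\otimes x .
\]
If $G$ is infinite cyclic, $e\neq1$ and $\tau\neq0$, then
$C_G(e,\tau)\cong C(n)$ for some $n\geq2$. Indeed, choose the generator
$y$ of $G$ so that $e=y^{1-n}$ with $n\geq 2$, rescale $z$ so that
$\tau(y)=-1$, and put $x=zy^{n-1}$.
\end{example}

These examples are easy to recognize. Part (1) below is the usual
normalization of a skew primitive element; compare \cite{KR, WYC}.

\begin{proposition}
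\label{pro3.3}
Suppose that $\dim V=1$, say $V=V_e$. Let $z\in P_e\setminus kG$ have
image $v\in V$, and let $\partial=\partial_f$ where $f(v)=1$.
\begin{enumerate}
\item[(1)] The element $e$ is central in $G$, and \eqref{E3.0.1} holds
for some $\chi$ and $\tau$ as above. If $\chi(h)\neq1$ for some central
$h\in G$, then $z$ can be chosen so that $\tau=0$.
\item[(2)] $\partial:R_n\to R_{n-1}$ is injective for $n\geq1$. Hence
$\dim R_n\leq 1$ for all $n$.
\item[(3)] If $\chi(e)$ is admissible, then $H$ is the Ore extension
\eqref{E3.0.1}. In particular $H\cong C_G(e,\chi,\tau)$ if $\chi(e)=1$,
and $H\cong A_G(e,\chi)$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $V_{g^{-1}eg}=\sigma_g(V_e)\neq0$, the element $e$ is
central. So $G$ acts by conjugation on $P_e=kz\oplus k(e-1)$ and fixes
$e-1$. This gives $\chi$ and $\tau$, where we take $\tau=0$ if $e=1$.
If $h$ is central and $\chi(h)\neq1$, the $\chi(h)$-eigenspace of $h$
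in $P_e$ is a $G$-stable line not contained in $kG$. Choose $z$ on this
line.

(2) This is Lemma \ref{lem1.2}(3).

(3) By Lemma \ref{lem2.1}(b), $v^n\neq0$ for all $n$. By (2),
$R_n=kv^n$. So the elements $gv^n$ form a basis of $B$, and the
elements $gz^n$ form a basis of $H$. If $\chi(e)\neq 1$, apply (1) with
$h=e$.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}
\label{sec4}

An algebra is \emph{locally PI} if its affine subalgebras are PI. The
next lemma is the only case of Bell's theorem \cite{Be} that we need.
It follows from a counting argument of Borho and Kraft \cite{BK}.

\begin{lemma}
\label{lem4.1}
If a domain $A$ with $\GKdim A<3$ contains a commutative polynomial
ring $k[a,b]$ in two variables, then $A$ is locally PI.
\end{lemma}

\begin{proof}
We may assume that $A$ is generated by a finite dimensional subspace
$W$ containing $1,a,b$. Let $F=k(a,b)$ and $M=F\otimes_{k[a,b]}A$. As
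$A$ is a domain, it embeds in $M$, so it acts faithfully on the right
of $M$ by $F$-linear maps. If $FW^n=FW^{n+1}$ for some $n$, then
$M=FW^n$. In this case $A$ embeds in a matrix algebra over $F$ and is
PI. Otherwise each $W^n$ contains $F$-linearly independent elements
$x_0,\dots,x_n$. The $(n+1)^3$ elements $a^ib^jx_m\in W^{3n}$, where
$0\leq i,j,m\leq n$, are then linearly independent over $k$. This
contradicts $\GKdim A<3$.
\end{proof}

The following is \cite[Theorem 7.4]{WZZ3}, with $e=1$ allowed in part
(2).

\begin{theorem}
\label{thm4.2}
A pointed Hopf domain $H$ that is not locally PI and has $\GKdim H<3$
is isomorphic to
\begin{enumerate}
\item[(1)] $U(\fg)$, where $\fg$ is non-abelian of dimension two, or
\item[(2)] $A_G(e,\chi)$, where some value of $\chi$ is not a root of
unity, or
\item[(3)] $C_G(e,\tau)$, where $e\neq1$ and $\tau\neq0$.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, $G$ is isomorphic to a nonzero subgroup of
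$\mathbb Q$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem4.1}, $H$ contains no polynomial ring in two
variables. Since $H$ is a domain and $k$ is algebraically closed, every
element of $H$ that is algebraic over $k$ is a scalar.

\medskip
\emph{Step 1: $G$ embeds in $\mathbb Q$.}
By these two remarks, $G$ is torsionfree and does not contain
$\mathbb Z^2$. Let $\Gamma\neq1$ be a finitely generated subgroup. By
Gromov's theorem it has a nilpotent subgroup $N$ of finite index. Take
$c\neq 1$ in the center of $N$. For each $g\in N$ the abelian group
$\langle g,c\rangle$ is cyclic. So $N/\langle c\rangle$ is a finitely
generated nilpotent torsion group, and is finite. Thus $\Gamma$ is
torsionfree and virtually cyclic, hence cyclic. A torsionfree locally
cyclic group embeds in $\mathbb Q$.

\medskip
\emph{Step 2: every eigenvalue $q$ of $\sigma_e$ on $V_e$ is
admissible.}
Suppose that $q$ has order $\ell\geq2$. Then $e\neq1$, so $e$ has
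infinite order. Lift an eigenvector to $y\in P_e\setminus kG$. Since
$q\neq1$, we can add a multiple of $e-1$ to $y$ so that $ye=qey$. Then
$y^\ell$ commutes with $e$, and $y^\ell\in P_{e^\ell}$ by
\eqref{E2.0.1}.

If $y^\ell\notin kG$, its image in $V_{e^\ell}$ is nonzero and fixed by
$\sigma_{e^\ell}$, so it is not nilpotent [Lemma \ref{lem2.1}(b)]. As
$B=\bigoplus_g gR$, the elements $e^iy^{\ell j}$ are linearly
independent. So $k[e,y^\ell]$ is a polynomial ring, which is
impossible.

Hence $y^\ell=\lambda(e^\ell-1)$ with $\lambda\in k$. As in the proof
of \cite[Lemma 2.3(b)]{WZZ2}, choose $\gamma\in k$ with
$\gamma^\ell=-\lambda$. By \eqref{E2.0.1},
$(y+\gamma e)^\ell=-\lambda$. So $y+\gamma e$ is a scalar, contrary to
$y\notin kG$.

\medskip
Lemma \ref{lem2.2}(2) and Proposition \ref{pro3.3}(3) are now
available. Also $V\neq0$, since otherwise $R=k$ by Lemma
\ref{lem1.2}(3), and $H=kG$ is commutative.

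\medskip
\emph{Step 3: the case $G\neq1$.}
Take $1\neq g\in G$. If $\dim V\geq2$, Lemma \ref{lem2.2}(2) gives
linearly independent elements $g^iv_2^jv_1^m$, which \eqref{E1.0.2}
forbids. So $\dim V=1$. Since $G$ is abelian, Proposition \ref{pro3.3}
gives $H\cong A_G(e,\chi)$ if $\chi$ is nontrivial, and
$H\cong C_G(e,\tau)$ if $\chi$ is trivial. In the latter case $e\neq1$
and $\tau\neq0$, because $H$ is not commutative. In both cases $H$ is
the directed union of the subalgebras
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
H_x=\bigoplus_{n\geq0}k[x^{\pm1}]z^n,\qquad
x\in G,\quad e\in\langle x\rangle .
\end{equation}
If $H=A_G(e,\chi)$ and $\chi(x)^d=1$ with $d\geq1$, then $H_x$ is a
finite module over the central subalgebra $k[x^{\pm d},z^d]$, so it is
PI. Hence some value of $\chi$ is not a root of unity.

\medskip
\emph{Step 4: the case $G=1$.}
By Lemma \ref{lem2.2}(2) and \eqref{E1.0.2}, $\dim V\leq2$. If
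$\dim V=1$, then $H=k[z]$ by Proposition \ref{pro3.3}, and this is
commutative. So $V$ has a basis $v_1,v_2$ for which the monomials
$v_2^jv_1^m$ are linearly independent. Let $\partial_1,\partial_2$
correspond to the dual basis. They are ordinary derivations of $R$.

We claim that $R$ has no nonzero homogeneous derivation of degree
$\leq-2$. Otherwise choose such a derivation $D$ and a homogeneous
$c\in R$ so that $D(c)$ is nonzero and has the least possible degree
among all such pairs $(D,c)$. In the identity
\[
\partial_i(D(c))=[\partial_i,D](c)+D(\partial_i(c))
\]
both terms on the right vanish by minimality. By Lemma \ref{lem1.2}(3),
$D(c)$ is a scalar, which we may take to be $1$. Since $D(V)=0$ for
degree reasons, Lemma \ref{lem2.1}(a) shows that the elements
$c^iv_2^jv_1^m$ are linearly independent. This contradicts
\eqref{E1.0.2} and proves the claim.

In particular $[\partial_1,\partial_2]=0$. By repeated use of Lemma
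\ref{lem1.2}(3), an element $r\in R_n$ is therefore determined by the
$n+1$ scalars $\partial_1^i\partial_2^{n-i}(r)$. So
$\dim R_n\leq n+1$, and the monomials $v_2^jv_1^m$ form a basis of
$R=B$. Let $\fg=P_1\cong V$ be the Lie algebra of primitive elements.
The natural Hopf algebra map $U(\fg)\to H$ takes a PBW basis to a
basis, so it is an isomorphism. Finally, $\fg$ is non-abelian because
$H$ is not commutative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Apply Theorem \ref{thm4.2}. In cases (2) and (3), the affine algebra
$H$ equals one of the subalgebras \eqref{E4.2.1}, so $G$ is infinite
cyclic. In case (2), choose its generator $x$ so that $e=x^n$ with
$n\geq0$. Then $H\cong A(n,q)$, where $q=\chi(x)^{-1}$ is not a root of
unity. In case (3), Example \ref{ex3.2} gives $H\cong C(n)$ with
$n\geq2$.
\end{proof}

\begin{remark}
\label{rem4.3}
If $q$ is not a root of unity, then $A(0,q)$ satisfies the hypotheses
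of Theorem \ref{thm0.1}; it appears in \cite[Theorem 0.1]{GZ1}. It is
cocommutative and has nontrivial grouplike elements. On the other hand,
$U(\fg)$ has no nontrivial grouplike element, and neither $A(n,q')$ for
$n>0$ nor $C(n)$ for $n\geq2$ is cocommutative. So $n=0$ cannot be
omitted. As an algebra, $A(0,q)$ is isomorphic to $A(1,q)$.
\end{remark}

\section{Examples, Part II}
\label{sec5}

We recall the remaining families from \cite[Section 8]{WZZ3}. Let
$G,e,\chi$ be as in Section \ref{sec3}, suppose that $q=\chi(e)$ has
order $\ell\geq2$, and put $t=e^\ell$.

\begin{example}
\label{ex5.1}
$E_G(e,\chi,\ell,\lambda)$ is the quotient of $A_G(e,\chi)$ by the
relation $z^\ell=\lambda(t-1)$. If $\lambda(t-1)\neq0$, one requires
$\chi^\ell=1$.
\end{example}

\begin{example}
\label{ex5.2}
Let $\alpha\in k$, let $\eta:G\to k$ satisfy
$\eta(gh)=\eta(g)+\chi(g)^\ell\eta(h)$, and put $\mu=(q-1)\lambda$ and
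\[
[z]^\ell=\sum_{i=1}^{\ell-1}
\frac{[\ell-1]_q!}{[i]_q!\,[\ell-i]_q!}\;
e^{\ell-i}z^i\otimes z^{\ell-i}.
\]
The six families are Ore extensions of $E_G(e,\chi,\ell,\lambda)$ by a
variable $w$ with
\begin{align}
\label{E5.2.1}\tag{E5.2.1}
\Delta(w)&=w\otimes1+t\otimes w+[z]^\ell,\\
\label{E5.2.2}\tag{E5.2.2}
g^{-1}wg&=\chi(g)^\ell w+\eta(g)(t-1),\\
\label{E5.2.3}\tag{E5.2.3}
[w,z]&=(\alpha+\mu t)z .
\end{align}
Their parameters are as follows.
\[
\begin{array}{l|c|c|l}
\text{family}&\lambda&\alpha&\text{conditions}\\ \hline
F_G(e,\chi,\ell)&0&0&\eta=0\\
L_G(e,\chi,\ell,\eta)&0&0&\eta\neq0,\ \eta(e)=0\\
N_G(e,\chi,\ell,\xi)&0&\xi&\chi^\ell=1,\ t=1,\ \eta=0\\
O_G(e,\chi,\ell,\eta)&1&0&\chi^\ell=1,\ t\neq1,\ \eta(e)=q-1\\
P_G(e,\chi,\ell,\eta)&0&-\eta(e)&\chi^\ell=1,\ t\neq1\\
Q_G(e,\chi,\ell,\eta)&1&q-1&\chi^\ell=1,\ t\neq1,\ t^2=1
\end{array}
\]
\end{example}

\section{Pointed Hopf algebras of rank one}
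\label{sec6}

Let $H$ have rank one, and keep the notation of Proposition
\ref{pro3.3}. That proposition proves Theorem \ref{thm0.2} when
$q=\chi(e)$ is admissible. So assume that $q$ has order $\ell\geq2$,
choose $z$ with $\tau=0$, and put $t=e^\ell$. Then $t$ commutes with
$z$. Also $t\neq e$, because $\chi(t)=1\neq\chi(e)$. Hence
$P_t=k(t-1)$, and \eqref{E2.0.1} gives
\begin{equation}
\label{E6.0.1}\tag{E6.0.1}
z^\ell=\lambda(t-1).
\end{equation}
We take $\lambda=0$ if $t=1$, and rescale $z$ so that
$\lambda\in\{0,1\}$. If $\lambda=1$, conjugating \eqref{E6.0.1} shows
that $\chi^\ell=1$.

By Lemma \ref{lem2.1}(b) and Proposition \ref{pro3.3}(2),
$R_i=kv^i\neq 0$ for $i<\ell$. So the elements $gz^i$ with $i<\ell$
form a basis of $C_{\ell-1}$, which is thus a copy of
$E_G(e,\chi,\ell,\lambda)$. If $R_\ell=0$, then $R_n=0$ for all
$n\geq\ell$ since $\partial$ is injective, and
$H\cong E_G(e,\chi,\ell,\lambda)$. Otherwise we find one more generator
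as an antiderivative of $z^{\ell-1}$.

\begin{lemma}
\label{lem6.1}
Suppose that $R_\ell\neq0$. There is $w\in H$ satisfying
\eqref{E5.2.1} such that
$\{gz^iw^j\mid g\in G,\ 0\leq i<\ell,\ j\geq0\}$ is a basis of $H$.
\end{lemma}

\begin{proof}
For $\phi\in H^*$ put $T_\phi=(\id\otimes\phi)\Delta:H\to H$. By
coassociativity,
\begin{equation}
\label{E6.1.1}\tag{E6.1.1}
\Delta T_\phi=(\id\otimes T_\phi)\Delta .
\end{equation}
For $n<\ell$ let $z^{(n)}=z^n/[n]_q!$. Then
\[
\Delta(z^{(n)})=\sum_{i=0}^n e^iz^{(n-i)}\otimes z^{(i)},\qquad
\Omega:=\frac{[z]^\ell}{[\ell-1]_q!}
=\sum_{i=1}^{\ell-1}e^iz^{(\ell-i)}\otimes z^{(i)} .
\]
Choose $\phi$ with $\phi(gz^i)=\delta_{i,1}$ for $g\in G$ and $i<\ell$.
Then $T_\phi(z^{(n)})=ez^{(n-1)}$ for $0<n<\ell$. The map $T_\phi$
kills $C_0$, sends $C_n$ into $C_{n-1}$, and induces
$gr\mapsto ge\,\partial(r)$ from $B_n$ to $B_{n-1}$. The induced map is
injective for $n\geq1$ and bijective for $1\leq n\leq\ell$. Therefore
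$\ker T_\phi=kG$, and there is $y\in C_\ell\setminus C_{\ell-1}$ with
$T_\phi(y)=ez^{(\ell-1)}$. By \eqref{E6.1.1},
\[
(\id\otimes T_\phi)\Delta(y)=\Delta(ez^{(\ell-1)})
=(\id\otimes T_\phi)(\Omega+t\otimes y).
\]
Hence $\Delta(y)=\Omega+t\otimes y+\sum_{g\in G}x_g\otimes g$ for some
$x_g\in H$.

Choose $\psi\in H^*$ that takes the value $1$ at $1$ and vanishes on
$y$ and on all other $gz^i$ with $i<\ell$. Then $T_\psi$ sends $y$ to
$x_1$, fixes each $z^{(i)}$, and kills each $g\neq1$. So
$x_1\in C_\ell$, and \eqref{E6.1.1} for $\psi$ gives
$\Delta(x_1)=\Omega+t\otimes x_1+x_1\otimes1$. Thus
$w=[\ell-1]_q!\,x_1$ satisfies \eqref{E5.2.1}.

By \eqref{E5.2.1}, the image $u$ of $w$ in $B_\ell$ lies in $R_\ell$
and has $\partial(u)=v^{\ell-1}$. Conjugating \eqref{E1.2.1} by $e$
gives $\partial\sigma_e=q\sigma_e\partial$. As $\partial$ is injective
in positive degrees, $\sigma_e$ acts on $R_n$ by $q^n$, so
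$\sigma_e^\ell=\id$ on $R$. By \eqref{E2.0.1},
\[
(\partial\otimes\id+\sigma_e\otimes\partial)^\ell
=\partial^\ell\otimes\id+\id\otimes\partial^\ell .
\]
Together with Lemma \ref{lem1.2}(2), this shows that $D=\partial^\ell$
is a derivation of $R$. Since $D(v)=0$ and $D(u)=[\ell-1]_q!\neq0$, we
have $D^j(v^iu^j)\neq0$ for $i<\ell$. So $v^iu^j$ is a basis of
$R_{i+\ell j}$ by Proposition \ref{pro3.3}(2), and the lemma follows.
\end{proof}

It remains to find the relations of $w$. The computation is a shortened
form of the one in the proof of \cite[Theorem 9.2]{WZZ3}; see also
\cite[Sections 3 and 4]{HYZ}.

\begin{proof}[Proof of Theorem \ref{thm0.2}]
We may assume that $R_\ell\neq0$ and take $w$ from Lemma \ref{lem6.1}.
It suffices to prove \eqref{E5.2.2} and \eqref{E5.2.3} with parameters
from the table. The corresponding Hopf algebra then maps to $H$, taking
its spanning set $\{gz^iw^j\}$ to a basis.

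Conjugation by $g\otimes g$ multiplies $[z]^\ell$ by $\chi(g)^\ell$, so
$g^{-1}wg-\chi(g)^\ell w\in P_t=k(t-1)$. This is \eqref{E5.2.2}, where
we take $\eta=0$ if $t=1$. The identity for $\eta(gh)$ follows by
conjugating twice. In particular $\eta(e^i)=i\eta(e)$.

Put $a=z\otimes1$ and $b=e\otimes z$, so that $ab=qba$, and let
$m_i=\binom{\ell-1}{i}_q b^{\ell-i}a^{i+1}$. The commutator of the
$i$th term of $[z]^\ell$ with $a+b$ is $(1-q)(m_i-m_{i-1})$. Summing,
and writing $\mu=(q-1)\lambda$, we obtain
\[
\bigl[[z]^\ell,\Delta(z)\bigr]=(1-q)(ba^\ell-b^\ell a)
=-\mu e(t-1)\otimes z+\mu tz\otimes(t-1).
\]
Therefore $p=[w,z]$ satisfies
\[
\Delta(p)-p\otimes1-te\otimes p
=(\eta(e)-\mu)\,e(t-1)\otimes z+\mu tz\otimes(t-1).
\]
The element $(\mu-\eta(e)+\mu t)z$ satisfies the same equation, so it
differs from $p$ by an element of $P_{te}$. This space lies in $kG$ if
$t\neq1$, and in $kz+kG$ if $t=1$. Hence $p=(\alpha+\mu t)z+c$ with
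$\alpha\in k$ and $c\in kG$, where
\begin{equation}
\label{E6.1.2}\tag{E6.1.2}
\alpha=\mu-\eta(e)\quad\text{if } t\neq1 .
\end{equation}
By \eqref{E5.2.2}, $g^{-1}pg=\chi(g)^{\ell+1}p$. For $g=e$ this gives
$c=qc$, so $c=0$ and \eqref{E5.2.3} holds. For general $g$ it then
shows that $\chi^\ell=1$ unless $p=0$.

\emph{Case 1: $\lambda=0$.} If $\alpha=0$, then $\eta(e)=0$ and $H$ is
in the family $F_G$ or $L_G$. If $\alpha\neq0$, then $\chi^\ell=1$, and
$H$ is in $N_G$ or $P_G$ according as $t=1$ or $t\neq1$.

\emph{Case 2: $\lambda=1$.} Here $t\neq1$ and $\mu=q-1\neq0$, so
$p\neq0$ and $\chi^\ell=1$. Applying $[w,-]$ to \eqref{E6.0.1} gives
\[
\ell(\alpha+\mu t)(t-1)=\ell\,\eta(e)\,t(t-1).
\]
By \eqref{E6.1.2}, this says that $\alpha(t^2-1)=0$. If $\alpha=0$,
then $\eta(e)=q-1$ and $H$ is in $O_G$. If $t^2=1$, then
$2\ell\eta(e)=\eta(1)=0$, so $\alpha=q-1$ and $H$ is in $Q_G$.
\end{proof}

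\end{document}
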